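# Motivic Mahowald invariants of $(2+\rho\eta)^m$ from vanishing lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quigley lifted Adams' $v_1$-periodic families to fields of characteristic not two and identified the lifts as Mahowald invariants of powers of $2+\rho\eta$. We deduce both results together from vanishing lines in Adams spectral sequences. The proof uses no Massey products, no local fields, and no previously computed motivic Mahowald invariant.

## 1. Results

Let $F$ be a field of characteristic not two, with prime field $F_0$. Homotopy groups are those of $(2,\eta)$-completions. Put $h=2+\rho\eta$, so that $h\eta=0$. Write $m=4i+j$ with $i\ge0$ and $1\le j\le4$, and fix the following notation.

| $j$ | $n$ | classical Ext class $y_m$ | motivic Ext class | homotopy class $\beta_m$ |
|---|---|---|---|---|
| 1 | $8i+2$ | $P^ih_1$ | $P^ih_1$ | $v_1^{4i}\eta$ |
| 2 | $8i+3$ | $P^ih_1^2$ | $P^i\tau h_1^2$ | $v_1^{4i}\tau\eta^2$ |
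| 3 | $8i+4$ | $P^ih_1^3$ | $P^i\tau h_1^3$ | $v_1^{4i}\tau\eta^3$ |
| 4 | $8i+8$ | $P^ih_0^3h_3$ | $P^ih_0^3h_3$ | $v_1^{4i}8\sigma$ |

Set $\omega=\lfloor n/2\rfloor$. Over an algebraically closed field, $\beta_m\in\pi_{n-1,\omega}$ is the class detected by the motivic Ext class in its row. As in [Q], **we assume $j\in\{2,3\}$ when $F$ has characteristic zero.**

**Theorem A.** *There is a class $x\in\pi_{n-1,\omega}^{F_0}$ of Adams filtration $m$ whose image over $\overline F$ is $\beta_m\ne0$ and whose image over $F$ lies in the Mahowald invariant $M^F(h^m)$.*

This contains both main theorems of [Q]. There the lifts are named by particular Ext classes over the prime field. The next statement shows that any such choice works.

**Theorem B.** *Every Ext class over $F_0$ that restricts over $\overline{F_0}$ to the motivic Ext class in the table is a permanent cycle. Every homotopy class it detects can serve as $x$ in Theorem A.*

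**Previous work.** The classical calculation is due to Mahowald and Ravenel [MR], and the dimensions go back to Landweber [La]. The only proof of the motivic theorem that I know is Quigley's. It constructs the families by iterated matric Massey products and $\rho$-Bockstein calculations. It then shows that a self-map of an eight-cell complex $L$ is null, using the Atiyah–Hirzebruch spectral sequence of $L\wedge DL$. These steps are carried out over finite and $p$-adic fields, build on his earlier papers over $\mathbb C$ and $\mathbb R$, and are assembled over $\mathbb Q$ by a Hasse principle. The general theory of Bachmann, Burklund and Xu [BBX] also yields lifts over many fields, such as those containing all $2$-power roots of unity. We do not use it.

**What is new.** The contribution is the proof, together with the independence of choices in Theorem B. We do not construct the families in advance. A vanishing line forces $h^m$ onto the correct cell of a lens spectrum, and the resulting class has such high Adams filtration that it must lift $\beta_m$. For $j=2,3$ the vanishing line is a degree count valid over every field. For $j=1,4$ it is Adams' classical line.

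The methods for proving vanishing lines go back to Adams and May. See [GI3, KW] for other motivic vanishing lines, and [BGL] for the role of $S/h\wedge C\eta$ in real motivic periodicity.

## 2. Standard inputs

The *coweight* of a bidegree $(s,w)$ is $c=s-w$. Ext groups are graded by stem $s$, filtration $f$ and weight $w$.

### The Adams tower

Let $H$ be the mod $2$ motivic Eilenberg–Mac Lane spectrum and put $k_*=K_*^M(F)/2$. Then $H_{**}=k_*[\tau]$, with $k_a$ in bidegree $(-a,-a)$ and $\tau$ in bidegree $(0,-1)$. The dual Steenrod algebra [V, HKØ] is
$$\Gamma=H_{**}[\tau_0,\tau_1,\dots,\xi_1,\xi_2,\dots]/(\tau_a^2+\tau\xi_{a+1}+\rho\tau_{a+1}+\rho\tau_0\xi_{a+1}).$$
It has Milnor's coproduct, and its right unit fixes $k_*$ and sends $\tau$ to $\tau+\rho\tau_0$.

Let $S$ be the sphere and $I$ the fibre of $S\to H$. For a connective cellular spectrum $X$ put
$$D^f(X)=\pi_{**}(I^{\wedge f}\wedge X),\qquad C^f(X)=H_{**}(I^{\wedge f}\wedge X).$$
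There are exact sequences
$$\cdots\to D^{f+1}\xrightarrow{\lambda}D^f\xrightarrow{p}C^f\xrightarrow{\partial}D^{f+1}\to\cdots.$$
The complex $(C^*,p\partial)$ is the cobar complex of $H_{**}X$. We denote its cohomology, the Adams $E_2$-term, by $E^{s,f,w}(X)$, and use the same notation for comodules. An element $z\in D^f$ determines a class $\{z\}$ in $E_2$, which is zero if $\lambda z=0$.

The $H$-nilpotent completion of $X$ is its $(2,\eta)$-completion [BØ, Theorem 2.3]. The Milnor sequence therefore gives
$$\lim\nolimits_f D^f(X)=0. \tag{1}$$

### Lens spectra

Let $S^{[d]}=S^{d,\lceil d/2\rceil}$, of coweight $\lfloor d/2\rfloor$, and let $X_{2a}=\mathrm{Th}(a\gamma\to B\mu_2)$. The fibre of $X_{2a}\to X_{2a+2}$ is $S^{[2a]}\vee S^{[2a+1]}$. Setting $X_{2a+1}=X_{2a}/S^{[2a]}$ gives cofibre sequences
$$S^{[d]}\to X_d\to X_{d+1}$$
of connective cellular spectra, defined over $\mathbb Z[1/2]$. We write $x\mapsto x[d]$ for any map induced by the first arrow.

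By [V] and the Thom isomorphism, these sequences are short exact in homology, and $H_{**}X_d$ is free on one generator for each $S^{[e]}$ with $e\ge d$. The dual classes are $v^a$ for $e=2a$ and $uv^a$ for $e=2a+1$. They satisfy
$$Sq^1(uv^a)=v^{a+1},\qquad Sq^2(v^a)=av^{a+1},\qquad Sq^2(uv^a)=auv^{a+1}. \tag{2}$$

The map in the motivic Lin theorem [GR] gives classes $\iota\in\pi_{-1,0}X_d$, compatible with $d$ and with base change. For $d<0$ they satisfy $\iota^*(uv^{-1})=1$. If $d$ is the largest integer with $\alpha\iota\ne0$ in $X_d$, then
$$M^F(\alpha)=\{x : x[d]=\alpha\iota\}. \tag{3}$$
This is the definition in [Q], read one cell at a time. There one lifts $\alpha\iota$ to $S^{[2a]}\vee S^{[2a+1]}$ and takes the upper component unless it can be made zero. It can be made zero exactly when $\alpha\iota$ vanishes in $X_{2a+1}$.

### Realization

Over an algebraically closed field, and over the Witt ring $W(\overline{\mathbb F}_p)$ for $p$ odd, one has $H_{**}=\mathbb F_2[\tau]$. Since $H$ is cellular, base change between these rings induces isomorphisms on $C^f(X)$, and hence on $D^f(X)$. This is the comparison of [WØ]. It identifies the groups over $\overline F$ with those over $\mathbb C$, and we write $E_{\mathbb C}$ for their common $E_2$-term.

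Base change to $\overline F$, followed by this identification and Betti realization, gives a map $r$ to the classical Adams tower. It takes $X_d$ to $\mathbb RP_d=\mathbb RP_d^\infty$ and $h$ to $2$. On the cobar complex over $\mathbb C$ it sets $\tau=1$ [DI].

The class $r(\iota)$ is nonzero in mod $2$ homology. By Lin's theorem [Li], it therefore generates $\lim_d\pi_{-1}\mathbb RP_d\cong\mathbb Z_2$.

### Three classical facts

**(C1)** Let $N$ be a module over the classical Steenrod algebra $A$ that is free over $A(0)$ and zero below degree $l$. Then $\mathrm{Ext}^{s,f}(N)=0$ whenever $f\ge4a$ and $s<l+8a$, for any $a\ge0$ [Ad, Theorem 2.1].

**(C2)** The edge of the Adams chart of the sphere has the following form [Ad; Ra, §3.4]. In stem $n-1$, the only nonzero class of filtration at least $m$ is $y_m$, which has filtration $m$. In stem $n$, the only such class is $h_1y_m$ if $j=1$, and there is none if $j=4$.

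**(C3)** The class $2^mr(\iota)$ is nonzero in $\pi_{-1}\mathbb RP_{-n}$ [MR, Theorem 2.17].

## 3. Four lemmas

**Lemma 1.** *Let $t\ge1$. If $E^{s,f,w}(X)=0$ for all $f\ge t$, then $\lambda:D^t(X)\to D^{t-1}(X)$ is zero in bidegree $(s,w)$.*

*Proof.* Let $z_f\in D^f$ with $f\ge t$. By hypothesis $pz_f=p\partial b$ for some $b$. Hence $z_f-\partial b=\lambda z_{f+1}$ for some $z_{f+1}$, and $\lambda z_f=\lambda^2z_{f+1}$. Starting from any $z_t$, we obtain a compatible sequence $(\lambda z_f)_{f\ge t}$. It vanishes by (1). ∎

We remove the field by passing to the Hopf algebra
$$B=\Gamma/(k_{>0},\tau)=\Lambda[\tau_0,\tau_1,\dots]\otimes\mathbb F_2[\xi_1,\xi_2,\dots].$$
Write $\bar E$ for Ext over $B$. All our $\Gamma$-comodules $M$ are free over $H_{**}$, with finitely many generators below any given coweight. Put $\bar M=M/(k_{>0},\tau)$, and write $\bar X$ when $M=H_{**}X$.

**Lemma 2.** *The group $E^{s,f,w}(M)$ has a finite filtration whose quotients are subquotients of*
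$$k_a\otimes\bar E^{s+a,\,f,\,w+a+b}(\bar M),\qquad a,b\ge0.$$
*In particular, it vanishes if $\bar E(\bar M)$ vanishes in filtration $f$ whenever the stem is at least $s$ and the coweight is at most $s-w$.*

*Proof.* Filter the cobar complex by the ideals $k_{\ge a}$, and then filter the quotients by powers of $\tau$. The cobar complex of $\bar M$ is finite-dimensional in a fixed filtration and coweight bounded above. So only finitely many pairs $(a,b)$ occur. ∎

Consider the subcomodules $U=\mathbb F_2\{1,\tau_0\}$ and $V=\mathbb F_2\{1,\xi_1\}$ of $B$. Note that $V=\overline{C\eta}$. Say that a comodule is *built from* $U$ if it has an exhaustive increasing filtration whose quotients are shifts of $U$, and similarly for other comodules. Let $q_0=[\tau_0]\in\bar E^{0,1,0}(\mathbb F_2)$.

**Lemma 3.** *In tridegree $(s,f,w)$, with $c=s-w$:*

*(a) $\bar E(\mathbb F_2)=0$ if $s>2w$.*

*(b) $\bar E(U\otimes V)=0$ if $f>c$.*

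*(c) $\bar E(U)=0$ if $f>s$, and $\bar E(\mathbb F_2)=0$ if $f>s>0$.*

*(d) If $N$ is built from $V$ and lies in coweights at least $c_0$, then $q_0$ acts injectively on $\bar E^{s,f,w}(N)$ for $f\ge c-c_0+2$.*

*Proof.* Use the May filtration [Ra, §3.2], in which $\tau_a$ has filtration $2a+1$ and $\xi_a^{2^b}$ has filtration $2a-1$. The associated graded of $B$ is exterior on these elements, and they are primitive. Hence $\bar E(\mathbb F_2)$ is a subquotient of a polynomial ring $R$ on the following classes of Adams filtration one.

| generator | weight $w$ | stem | coweight |
|---|---|---|---|
| $q_a=[\tau_a]$, $a\ge0$ | $2^a-1$ | $2w$ | $w$ |
| $h_{a,b}=[\xi_a^{2^b}]$, $a\ge1$, $b\ge0$ | $2^b(2^a-1)$ | $2w-1$ | $w-1$ |

This proves (a).

Filter $U$ and $U\otimes V$ as subcomodules of $B$. Their May $E_1$-terms are $R/(q_0)$ and $R/(q_0,h_{1,0})$. Every generator of the first ring has positive stem, and every generator of the second has positive coweight. This proves (b) and the first half of (c).

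For the second half, let $\chi$ denote conjugation and put
$$Z=B\,\square_{\Lambda[\tau_0]}\mathbb F_2=\Lambda[\chi\tau_a:a\ge1]\otimes\mathbb F_2[\chi\xi_a:a\ge1].$$
Change of rings gives $\bar E(Z)=\mathbb F_2[q_0]$. The Bockstein takes $\chi\tau_a$ to $\chi\xi_a$, so $Z/\mathbb F_2$ is Bockstein-acyclic. It is therefore built from $U$: a class of least degree and a Bockstein preimage span a subcomodule, and the quotient is again acyclic.

For $s>0$, the group $\bar E^{s,f,w}(\mathbb F_2)$ is a quotient of $\bar E^{s+1,f-1,w}(Z/\mathbb F_2)$. Since $Z/\mathbb F_2$ begins in degree $2$, this vanishes for $f>s$.

In (d), the kernel of $q_0$ is a quotient of $\bar E^{s+1,f,w}(U\otimes N)$, which vanishes by (b). ∎

**Lemma 4.** *For $X=S$ or $X=X_d$, realization is injective on $E_{\mathbb C}^{s,f,w}(X)$ when $s\ge2w-2$.*

*Proof.* The kernel of $\tau$ on this group is a quotient of $\bar E^{s+1,f-1,w-1}(\bar X)$. Every cell of $X$ has dimension at most twice its weight, so that group vanishes by Lemma 3(a). The same holds in all lower weights. Classical Ext is the colimit along multiplication by $\tau$. ∎

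## 4. Proof of Theorem A

Work over $F_0$. Since $h$ has even rank, it lifts to $\tilde h:S\to I$. Moreover
$$\tilde h\eta=0, \tag{4}$$
because $h\eta=0$ and $\pi_{2,1}H=0$. We have classes $\tilde h^m\iota\in D^m(X_d)$. The main step is to prove that
$$\lambda(\tilde h^m\iota)=h\,\tilde h^{m-1}\iota=0\quad\text{in }D^{m-1}(X_{1-n}). \tag{5}$$
For $j\ne3$ we prove the following statement, which implies (5) by Lemma 1:
$$E^{-1,f,0}(X_{1-n})=0\quad\text{for all }f\ge m. \tag{6}$$

By (2), $\bar X_d$ is built from $U$ when $d$ is odd. It is built from $V$ when $d\equiv2\pmod4$. Indeed, the odd-dimensional generators span a subcomodule, and $Sq^2$ pairs off consecutive generators both in this subcomodule and in its quotient.

**Case $j=2$.** The comodule $\bar X_{-8i-2}$ is built from $V$ and lies in coweights at least $-4i-1$. By Lemma 3(d), $q_0$ is injective on its Ext groups for $c\le-1$ and $f\ge4i+2=m$.

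This comodule is also an extension of its bottom cell and $\bar X_{-8i-1}$, which is built from $U$. By Lemma 3(c), its Ext groups in any fixed stem $s\ge-1$ vanish for large $f$. Hence they vanish whenever $s\ge-1$, $c\le-1$ and $f\ge m$. Lemma 2 gives (6).

**Case $j=3$.** The comodule $\bar X_{-8i-3}\otimes V$ is built from $U\otimes V$ and lies in coweights at least $-4i-2$. Lemmas 2 and 3(b) give
$$E^{-1,f,0}(X_{1-n}\wedge C\eta)=0\quad\text{for }f\ge4i+2=m-1.$$
By Lemma 1, the element $h\tilde h^{m-2}\iota=\lambda(\tilde h^{m-1}\iota)$ maps to zero in $D^{m-2}(X_{1-n}\wedge C\eta)$. It is therefore divisible by $\eta$ in $D^{m-2}(X_{1-n})$. Multiplying by $\tilde h$ and using (4) gives (5).

**Cases $j=1,4$.** Now $F_0$ is finite, so $k_a=0$ for $a\ge2$. There is thus an exact sequence, natural in $X$,
$$k_1\otimes E_{\mathbb C}^{s+1,f,w+1}(X)\to E^{s,f,w}(X)\to E_{\mathbb C}^{s,f,w}(X). \tag{7}$$
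Let $N=H^*\mathbb RP_{1-n}$, which is free over $A(0)$. By (7) and Lemma 4, it suffices for (6) to show that $\mathrm{Ext}^{s,f}(N)=0$ for $s\le0$ and $f\ge m$.

For $j=4$, this is (C1) with $l=-8i-7$ and $a=i+1$.

For $j=1$, the bottom class of $N$ has degree $-8i-1$ and supports both $Sq^1$ and $Sq^2$. The kernel $N'$ of a minimal free cover of $N$ is therefore zero below degree $-8i+2$. It is again free over $A(0)$. By (C1),
$$\mathrm{Ext}^{s,f}(N)\cong\mathrm{Ext}^{s+1,f-1}(N')=0\quad\text{for }s\le0,\ f-1\ge4i.$$
This completes the proof of (5).

**Construction of $x$.** By (5), $\tilde h^m\iota=\partial b'$ in $D^m(X_{1-n})$ for some $b'\in C^{m-1}(X_{1-n})$. Lift $b'$ to $b\in C^{m-1}(X_{-n})$. Then $\tilde h^m\iota-\partial b\in D^m(X_{-n})$ maps to zero in $D^m(X_{1-n})$. Hence
$$\tilde x[-n]=\tilde h^m\iota-\partial b \tag{8}$$
for some $\tilde x\in D^m(S)$. The class $x=\lambda^m\tilde x\in\pi_{n-1,\omega}^{F_0}$ has filtration at least $m$ and satisfies $x[-n]=h^m\iota$.

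**Identification of $x$.** The equation $x[-n]=h^m\iota$ persists over $F$. It shows that $h^m\iota$ vanishes in $X_{1-n}$. By (C3), $h^m\iota$ does not vanish in $X_{-n}$. So (3) gives $x\in M^F(h^m)$.

By (C3) again, $r(x)\ne0$. Then (C2) forces $r\{\tilde x\}=y_m$, so $x$ has filtration exactly $m$. By Lemma 4 and (C2), the groups $E_{\mathbb C}^{n-1,f,\omega}(S)$ with $f\ge m$ contain just one nonzero class, the one in the table. Hence $x$ restricts to $\beta_m$ over $\overline F$. ∎

## 5. Proof of Theorem B

We continue to work over $F_0$. For $f\ge m$, let $K^f$ be the kernel of $r$ on $E^{n-1,f,\omega}(S)$. By (C2), this is the whole group when $f>m$. The Ext classes in Theorem B form the coset $\{\tilde x\}+K^m$.

**Proposition 5.** *If $j=3,4$, then $K^f=0$. If $j=1,2$, then $K^f[-n]=0$ in $E(X_{-n})$.*

*Proof for $j=1,4$.* By (7) and Lemma 4, $K^f$ is the image of $k_1\otimes E_{\mathbb C}^{n,f,\omega+1}(S)$, and the second factor embeds in classical Ext in stem $n$. For $j=4$ it vanishes by (C2).

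For $j=1$ the only possible class realizes to $h_1y_m$. By (8),
$$h_1y_m[-n]=h_1h_0^m\{r(\iota)\}=0.$$
Realization is injective on $E_{\mathbb C}^{0,f,1}(X_{-n})$ by Lemma 4, so naturality of (7) gives $K^f[-n]=0$.

*Proof for $j=2,3$.* Let $\tilde U$ be the comodule formed by the bottom two cells of $X_{-8i-3}$, shifted to begin in bidegree $(0,0)$. Let $\tilde V=H_{**}\{1,\xi_1\}\subset\Gamma$. Their reductions are $U$ and $V$. We make three observations.

**(i) Every element of $E^{n-1,f,\omega}(S)$ with $f\ge m$ is killed by a power of $h_1$.**

We use two calculations of Guillou and Isaksen. Over $\mathbb C$ [GI1, Theorem 1.1],
$$E_{\mathbb C}(S)[h_1^{-1}]=\mathbb F_2[h_1^{\pm1},P,v_2,v_3,\dots],$$
where $|h_1|=(1,1,1)$, $|P|=(8,4,4)$ and $|v_\ell|=(2^{\ell+1}-2,1,2^\ell-1)$. Over $\mathbb R$ [GI2, §§3–4], the localization is generated over $\mathbb F_2[\rho,h_1^{\pm1}]$ by classes of the form $P^ev_\ell$, each killed by $\rho^{2^\ell-1}$.

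A monomial of odd coweight must contain some $v_\ell$, and $v_\ell$ contributes $2^\ell-2$ to $w-f$. So a nonzero localized class of odd coweight has $w-f\ge2$ over $\mathbb C$ and $w-f\ge0$ over $\mathbb R$.

The map $k_*(\mathbb Q)\to k_*(\mathbb R)$ is onto, with kernel concentrated in degrees $1$ and $2$ [Mi]. For a finite field, $k_*$ is concentrated in degrees $0$ and $1$. Filtering the cobar complex accordingly shows that $w-f\ge0$ also holds for nonzero localized classes of odd coweight over $F_0$. Our groups have coweight $4i+1$ and $\omega<m\le f$, which proves (i).

**(ii) Multiplication by $h_1$ is injective on $E(\tilde U)$ for $f\ge c+2$, and on $E(S)$ for $s>0$ and $f\ge c+3$.**

The two kernels are quotients of $E^{s+2,f,w+1}(\tilde U\otimes\tilde V)$ and $E^{s+2,f,w+1}(\tilde V)$. The first vanishes by Lemmas 2 and 3(b). For the second, Lemmas 2, 3(c) and 3(d) give
$$E^{s,f,w}(\tilde V)=0\quad\text{for }s>2,\ f\ge c+2. \tag{9}$$

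**(iii) The cokernel $G$ of the bottom-cell map $E^{2m,m,m}(S)\to E^{2m,m,m}(\tilde U\otimes\tilde V)$ has order at most two.**

In Lemma 2 only $b=0$ contributes, by Lemma 3(b). The only May generators of coweight one are $q_1$ and $h_{1,1}$, so the contributions are $k_a\otimes q_1^{m-a}h_{1,1}^a$. The coproduct of $\tau_2$ gives the May differential $d_1q_2=q_1h_{1,1}$ modulo $q_0$, which removes the terms with $0<a<m$. The term with $a=m$ comes from the cocycles $k_m[\xi_1^2]^m$ on the bottom cell. Only $a=0$ remains.

Now let $y\in E^{n-1,f,\omega}(S)$ with $f\ge m$. Its coweight is $c=4i+1$.

Suppose $j=3$, so that $m=c+2$. By (i) and (ii), $y=0$ if $f>m$, and $h_1y=0$ if $f=m$. In the latter case $y$ lifts to $E^{2m-1,m,m}(\tilde V)$. The obstruction to lifting it further to $E^{2m,m,m}(\tilde U\otimes\tilde V)$ lies in $E^{2m-1,m+1,m}(\tilde V)$, which vanishes by (9). Thus $E^{n-1,m,\omega}(S)$ is a quotient of $G$. It contains $\{\tilde x\}$, whose realization is nonzero, so $K^m=0$.

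Suppose $j=2$, so that $m=c+1$. By (i) and (ii), the image of $y$ in $E(\tilde U)$ is zero if $f>m$, and is killed by $h_1$ if $f=m$. The kernel of $h_1$ in the latter degree is a quotient of $G$. It contains the image of $\{\tilde x\}$. That image has nonzero realization, because $y_m$ is not divisible by $h_0$, by the description of stem $8i+2$ in (C2). So realization is injective on this kernel. Hence $K^f$ maps to zero in $E(\tilde U)$, and therefore in $E(X_{-n})$. ∎

*Proof of Theorem B.* For $j=3,4$, Proposition 5 shows that the Ext class is unique and that there is nothing in higher filtration. By Lemma 1, it detects only $x$.

Let $j=1,2$. Represent an element of $K^m$ by a cocycle $y$. By Proposition 5, $y[-n]=p\partial b$ for some $b\in C^{m-1}(X_{-n})$. The image of $\partial b$ in $D^m(X_{1-n})$ lies in $\ker p=\lambda D^{m+1}$, which vanishes in this bidegree by (6) and Lemma 1. So $\partial b=\tilde y[-n]$ for some $\tilde y\in D^m(S)$. Since $[-n]$ is injective on cochains, $p\tilde y=y$. Thus every element of $\{\tilde x\}+K^m$ is a permanent cycle.

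Finally, let $x'$ be detected by an element of this coset. By Proposition 5, $(x'-x)[-n]$ has filtration greater than $m$. For $f>m$, statement (6) gives
$$E^{-1,f,0}(X_{-n})=K^f[-n]=0.$$
By Lemma 1, $x'[-n]=x[-n]=h^m\iota$. The identification at the end of §4 now applies to $x'$. ∎
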